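\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\capa}{Cap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Double points on the Brownian frontier: a short proof]
{A short proof of the dimension formula for double points on the Brownian frontier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small {\bf Abstract: }
Kiefer and M\"orters proved that the double points on the frontier of a planar Brownian
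path form a set of Hausdorff dimension $(\sqrt{97}+1)/24$. We give a short proof in which
the disconnection exponent enters only as a logarithmic rate. It uses no up-to-constants
asymptotics and no estimates on the separation of paths.}
\end{quote}

\begin{quote}{\small {\bf R\'esum\'e: }
Nous donnons une preuve courte du th\'eor\`eme de Kiefer et M\"orters sur les points
doubles de la fronti\`ere brownienne.}
\end{quote}
\medskip

\noindent{\it MSC 2020}: Primary 60J65; Secondary 60G17, 28A78.\\
{\it Keywords}: Brownian frontier, double points, disconnection exponent, Hausdorff
dimension, second moment method.

\section{Introduction and statement of the result}

Run a standard planar Brownian motion $W$ from the origin until the time $\tau$ at which
it first reaches the unit circle, and write $W[s,t]$ for its trace over the time interval
$[s,t]$. Let $U$ be the unbounded component of $\C\setminus W[0,\tau]$. The set
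$\partial U$ is known as the \emph{frontier}, or outer boundary, of the path.
\smallskip

The frontier has dimension $4/3$, as Mandelbrot~\cite{Ma82} predicted. The proof came in two
steps. Lawler~\cite{La96} expressed the dimension through a disconnection exponent, and
Lawler, Schramm and Werner~\cite{LSW01,LSW02a} computed these exponents.
\smallskip

As for multiple points, L\'evy~\cite{Le65} saw that the frontier meets the set
$$D=\big\{x\in\C \colon x=W_s=W_t \mbox{ for some } 0\le s<t\le\tau\big\}$$
of double points, and Burdzy and Werner~\cite{BW96} showed that it contains no triple
point. The following formula is stated in the introduction of~\cite{LSW02a} and was proved
by Kiefer and M\"orters~\cite{KM10}. Our purpose is to give a simpler proof.

\begin{theorem}[Kiefer and M\"orters]\label{double}
With probability one,
$$\dim\big(D\cap\partial U\big)=\frac{\sqrt{97}+1}{24}\,.$$
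\end{theorem}

The proof in~\cite{KM10} determines, up to constant factors, the probability that a small
square is visited twice and not disconnected from infinity. This rests on the sharp
estimates of~\cite{LSW02b} for extremal distances between Brownian excursions, and on
showing that paths which do not disconnect often leave enough room to be extended. The
version for loop soups by Gao, Li and Qian~\cite{GLQ22} follows the same plan, with a
separation lemma as its main step. We avoid such estimates by two devices. The second
moment method is run only along a suitable sequence of scales, and pieces of path are
joined only after the limit has been taken, when any positive probability is good enough.
Apart from classical facts, the only input is the value of the exponent, in the
form~\eqref{exponent} below. We do not recover the sharp probability estimates
of~\cite{KM10}.
\smallskip

Several ideas are borrowed. The three annuli in the two-point bound, and the choice of
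$W_\tau$ as the place for a zero-one law, come from~\cite{KM10}. Our random measures are
built from the usual approximation of intersection local time, and viewing the path from a
double point chosen in this way goes back to Le Gall~\cite{LG87}. Our scales are a
one-sided form of the P\'olya peaks of function theory, see~\cite{Ed65}; a related
selection of scales is one step in the proof of the sharp estimates
in~\cite[Section~4]{LSW02b}. Section~2 explains the argument and Section~3 carries it out.

\section{Proof of Theorem~\ref{double}: Framework and ideas.}

Let $\ball(x,r)$ be the open disc with centre $x$ and radius $r$. If $K$ is compact, or the
union of a compact set and a closed half-plane, let $U(K)$ be the unique unbounded component
of $\C\setminus K$. We say that $K$ leaves a disc $\ball$ \emph{exposed} if
$\ball\cap U(K)\neq\emptyset$. This property persists when $K$ shrinks or $\ball$ grows. It
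depends only on $K\setminus\ball$, because it says that some point of $\partial\ball$ can be
joined to infinity by a curve avoiding $K\cup\ball$.
\smallskip

Let $p(r)$ be the probability that four independent Brownian motions, started uniformly on
$\partial\ball(0,r)$ and stopped on leaving $\ball(0,1)$, leave $\ball(0,r)$ exposed. Put
$p(r)=1$ for $r\ge1$. The theorem of Lawler, Schramm and Werner on the disconnection
exponent of four paths states that
\begin{equation}\label{exponent}
p(r)=r^{\xi+o(1)}\quad\mbox{as } r\downarrow0,\qquad\mbox{where }\
\xi=\xi(4)=\frac{(\sqrt{97}-1)^2-4}{48}\,.
\end{equation}
See \cite[Corollary~1.2]{LSW02a} for the value and \cite{LSW02b} for this form of the
definition. Note that $2-\xi=(\sqrt{97}+1)/24$.

\begin{remark}
In~\cite{KM10} the exponent is defined through the probability $q(r)$ that the four motions
do not disconnect the \emph{origin} from infinity. This gives the same number, because
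$q(r)\le p(r)\le(\log_2\frac1r)^4\,q(2r)$ for $r<\frac12$. For the second inequality, keep
each motion only from its first visit to $\partial\ball(0,2r)$ after its last visit to
$\partial\ball(0,r)$. What remains is a Brownian motion started uniformly on
$\partial\ball(0,2r)$ and conditioned to avoid $\partial\ball(0,r)$, an event of probability
$1/\log_2\frac1r$. If $\ball(0,r)$ was exposed, these remainders do not disconnect the origin.
\end{remark}

The \emph{arms} of a path $X$ at time $s$ are the two paths $u\mapsto X_{s+u}$ and
$u\mapsto X_{s-u}$, $u\ge0$. At a double point there are four arms, which explains the
exponent. We always look at arms at fixed times rather than hitting times, so that they are
ordinary Brownian motions. The upper bound is then a count over a grid of pairs of times.
\smallskip

For the lower bound we first treat two independent paths. Write
$I_d(\mu)=\iint|x-y|^{-d}\,\mu(dx)\,\mu(dy)$ for the $d$-energy of a finite measure $\mu$.
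If it is finite, every Borel set of positive $\mu$-measure has dimension at least $d$,
see~\cite[Section~4.3]{MP10}.

\begin{proposition}\label{two}
Let $0<d<2-\xi$, and let $X$, $Y$ be independent Brownian motions whose starting points are
distributed according to Lebesgue measure. On an event of positive measure, the set
$$X[0,1]\cap Y[0,1]\cap\partial U\big(X[0,1]\cup Y[0,1]\big)$$
carries a probability measure of finite $d$-energy.
\end{proposition}

To prove this we weight a point $x$ by the product of the times which the two paths spend
near it, provided that $\ball(x,\eps)$ is exposed. Suitably normalised, the weight has mean
of order $p(\eps)$. For two points at distance of order $\rho\ge\eps$, the product of the
weights has mean at most about $p(\eps/\rho)^2\,p(\rho)$. So all we need is a bound on the
ratio $p(\eps/\rho)/p(\eps)$, and we need it only along some sequence $\eps\downarrow0$.
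Given $\eta>0$, call $\eps\in(0,1]$ a \emph{record scale} if
\begin{equation}\label{record}
p(r)\le 2\,(r/\eps)^{\xi+\eta}\,p(\eps)\qquad\mbox{for all } r\in[\eps,1].
\end{equation}

\begin{lemma}\label{records}
For every $\eta>0$ there are arbitrarily small record scales.
\end{lemma}

\begin{proof}
Let $M(u)=\sup\{p(r)\,r^{-\xi-\eta}\colon u\le r\le1\}$, and pick $\eps\in[u,1]$ with
$p(\eps)\,\eps^{-\xi-\eta}\ge M(u)/2$. Then $\eps$ is a record scale. As $u\downarrow0$ we
have $M(u)\to\infty$ by~\eqref{exponent}, which forces $\eps\to0$.
\end{proof}

It remains to make $X$ and $Y$ parts of a single path. Each point of the set in
Proposition~\ref{two} is joined to infinity by an arc, and the connecting pieces of path
miss this arc with positive probability. This probability depends on the point, but Fubini's
theorem asks for no uniformity. Finally, the resulting configuration has a fixed chance to
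appear just before time $\tau$, however close the motion already is to the unit circle.
L\'evy's zero-one law then gives the almost sure statement.

\section{Proof of Theorem~\ref{double}: Details.}

We write $c$, $C$ for positive constants which may depend on the parameters $d$, $\eta$,
$\delta$, but not on $\eps$ or on the points and times considered. All probabilities of
exposure are estimated by the following lemma.

\begin{lemma}\label{harnack}
Let $0<r\le R$. Start four independent Brownian motions at distance at most $r/2$ from $x$,
and stop them on leaving $\ball(x,R)$. The probability that they leave $\ball(x,r)$ exposed
lies between $p(r/R)/81$ and $81\,p(r/R)$.
\end{lemma}

\begin{proof}
The event depends only on the paths after they first hit $\partial\ball(x,r)$. By Poisson's
formula, each hitting point has a density in $[\frac13,3]$ with respect to the uniform
distribution. Now use the strong Markov property and scaling.
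\end{proof}

\subsection{The upper bound}

Fix $\delta,\eta\in(0,1)$. Let $D_\delta$ be the set of all $x\in\partial U$ such that
$x=W_s=W_t$ for some $s\ge2\delta$ and $s+4\delta\le t\le\min\{\tau-2\delta,1/\delta\}$.
Every point of $D\cap\partial U$ other than $0$ and $W_\tau$ lies in $D_{1/n}$ for some $n$.

Let $W$ run for all time and put $h=\eps^{2+\eta}$. Call a pair $(s,t)$ of multiples of $h$,
with $s\ge\delta$ and $s+3\delta\le t\le1/\delta$, \emph{good} if $|W_s-W_t|\le\eps$ and
$$W[s-\delta,s+\delta]\cup W[t-\delta,t+\delta]\quad\mbox{leaves $\ball(W_s,2\eps)$ exposed.}$$
By H\"older continuity, almost surely for all small $\eps$, the motion moves by at most
$\eps/2$ in any subinterval of $[0,1/\delta]$ of length $h$. Rounding down the two visiting
times of a point of $D_\delta$ then produces a good pair. Hence the discs $\ball(W_s,\eps)$
belonging to good pairs cover $D_\delta$.

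For a fixed pair, the four processes $W_{s\pm u}-W_s$ and $W_{t\pm u}-W_t$,
$0\le u\le\delta$, are independent Brownian motions, independent also of
$W_{t-\delta}-W_{s+\delta}$. Given these four, $W_t-W_s$ therefore has a density bounded by
$1/(2\pi\delta)$. So the pair is good with probability at most
$C\eps^2\sup_{|w|\le\eps}Q(w)$, where $Q(w)$ is the probability that independent motions
started at $0,0,w,w$ and run for time $\delta$ leave $\ball(0,2\eps)$ exposed. Either all
four leave $\ball(0,\eps^\eta)$ by time $\delta$, or one of them stays inside. Thus
Lemma~\ref{harnack} gives, for small $\eps$,
$$Q(w)\le81\,p(2\eps^{1-\eta})+C\exp(-c\,\eps^{-2\eta})=\eps^{(1-\eta)\xi+o(1)}.$$
There are at most $C\eps^{-4-2\eta}$ pairs. As $\xi<2$, the number $N_\eps$ of good pairs
satisfies $\eps^\alpha\,\E N_\eps\to0$ for $\alpha=2-\xi+4\eta$. By Fatou's lemma
$\liminf\eps^\alpha N_\eps=0$ almost surely, so $\dim D_\delta\le\alpha$. Letting
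$\eta$ and $\delta$ tend to zero, we get $\dim(D\cap\partial U)\le2-\xi$ almost surely.

\subsection{First and second moments}

Fix $0<d<2-\xi$ and $\eta>0$ with $d+\xi+3\eta<2$. Let
$g_u(z,z')=(2\pi u)^{-1}\exp(-|z-z'|^2/2u)$ for $u>0$, and $g_u=0$ for $u\le0$. Then
$$G(z,z'):=\int_0^1g_u(z,z')\,du\le C\log\frac2{|z-z'|}\qquad\mbox{for }|z-z'|\le1.$$
Let $\m$ be the $\sigma$-finite law of a two-sided Brownian motion
$(X_s\colon s\in\mathbb R)$ with $X_0$ distributed according to Lebesgue measure. It is
invariant under time shifts. Hence, for every fixed $s$, the point $X_s$ is distributed
according to Lebesgue measure and, given $X_s$, the two arms at time $s$ are independent
Brownian motions. Let $(X,Y)$ have law $\M=\m\otimes\m$, and write $\m[\,\cdot\,]$ and
$\M[\,\cdot\,]$ for integrals.

Let $S$ be the closure of $\ball(0,\frac14)$ and $\Omega=\ball(0,\frac34)$, so that
$$\ball(x,\tfrac12)\subset\Omega\subset\ball(x,1)\qquad\mbox{for all }x\in S.$$
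Fix $\theta\in(0,1]$ so small that
$\beta:=\prob(\max_{u\le\theta}|W_u|\ge\frac14)\le6^{-8}$. Let $K$ be the union of the trace
of $X$ between the times
$$\sup\{s\le0\colon X_s\notin\Omega\}\qquad\mbox{and}\qquad
\inf\{s\ge\theta\colon X_s\notin\Omega\}$$
and the corresponding trace of $Y$. For $x\in S$ and $0<\eps\le\frac16$ put
$b_x=\ball(x,\eps/2)$, denote its area by $|b_x|$, and define
$$f_\eps(x)=\frac{\one\{K\mbox{ leaves }\ball(x,\eps)\mbox{ exposed}\}}{\theta^2\,|b_x|^2}
\int_0^\theta\!\!\int_0^\theta\one\{X_s\in b_x,\ Y_t\in b_x\}\,ds\,dt.$$

\begin{lemma}\label{main}
Let $x,y\in S$ and $0<\eps\le\frac16$, and put $\rho=\max\{\eps,|x-y|/3\}$.
\begin{itemize}
\item[(i)] If $\eps$ is a record scale, then $\M[f_\eps(x)]\ge p(\eps)/162$.
\item[(ii)] $\M[f_\eps(x)f_\eps(y)]\le C\log^2(1/\rho)\;p(\eps/\rho)^2\;p(16\rho)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of (i)]
The integral $\M[f_\eps(x)]$ is the average, over $s,t\in[0,\theta]$ and $z,w\in b_x$, of the
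probability that $K$ leaves $\ball(x,\eps)$ exposed given $X_s=z$ and $Y_t=w$. Under this
conditioning the four arms are independent Brownian motions. Let $V$ be the event that,
stopped on leaving $\ball(x,1)$, they leave $\ball(x,\eps)$ exposed. Let $V'$ be the event
that one of them leaves $\Omega$ by time $\theta$. Outside $V'$, the set $K$ is the union of
the arms stopped on leaving $\Omega$. Hence $K$ leaves $\ball(x,\eps)$ exposed on
$V\setminus V'$.

On $V\cap V'$ the arms stopped on leaving $\ball(x,\frac14)$ leave $\ball(x,\eps)$ exposed,
and one of them then moves a distance $\frac14$ within time $\theta$. By
Lemma~\ref{harnack} and the strong Markov property,
$$\prob(V\setminus V')\ge\frac{p(\eps)}{81}-4\beta\cdot81\,p(4\eps)\ge\frac{p(\eps)}{162},$$
where we used that $p(4\eps)\le32\,p(\eps)$, by~\eqref{record} and $\xi+\eta<2$.
\end{proof}

\begin{proof}[Proof of (ii)]
The product $f_\eps(x)f_\eps(y)$ is an integral over times $s,s'\in[0,\theta]$ with
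$X_s\in b_x$ and $X_{s'}\in b_y$, and over two such times for $Y$. Of the two arms of $X$ at
$s$, call the one running towards $s'$ \emph{inner} and the other \emph{outer}; likewise at
$s'$, and for $Y$. We stop the outer arms on leaving $\Omega$, so that they lie in $K$. Put
$u=|s-s'|$. Under $\m$ the pair $(X_s,X_{s'})$ has density $g_u(z,z')$. Given this pair, the
two outer arms are Brownian motions, the piece between $s$ and $s'$ is a Brownian bridge,
and the three are independent.

Suppose first that $|x-y|\ge3\eps$. The discs $\ball(x,\rho)$ and $\ball(y,\rho)$ lie in
$\Omega$ and are at distance $\rho$ from each other. Stop each inner arm on leaving the one
in which it starts. It is then part of the bridge, and so lies in $K$. Apply the strong
Markov property of the bridge (see~\cite{FPY93}) at the end of one inner arm, reverse the
remaining bridge, and apply it again at the end of the other. This shows that the two inner
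arms have density
$$\frac{g_{u-v-v'}(e,e')}{g_u(z,z')}$$
with respect to two independent Brownian motions from $z$ and $z'$ stopped in the same way,
where $v,v'$ are the durations of the arms and $e,e'$ their endpoints. The denominator
cancels against the density of $(X_s,X_{s'})$. The integral of the numerator over $s$ and
$s'$ is at most $2G(e,e')\le C\log(1/\rho)$. So every measurable function $\Phi\ge0$ of the
four stopped arms of $X$ satisfies
$$\m\Big[\int_0^\theta\!\!\int_0^\theta\one\{X_s\in b_x,\ X_{s'}\in b_y\}\,\Phi\,ds\,ds'\Big]
\le C\log(1/\rho)\int_{b_x}\!\int_{b_y}\E_{z,z'}[\Phi]\,dz'\,dz,$$
where under $\E_{z,z'}$ the arms are independent stopped Brownian motions from $z,z,z',z'$.

Use this for both $X$ and $Y$. It bounds $\M[f_\eps(x)f_\eps(y)]$ by $C\log^2(1/\rho)$ times
the supremum, over the starting points, of the probability that eight \emph{independent}
arms, four from $b_x$ and four from $b_y$, leave both $\ball(x,\eps)$ and $\ball(y,\eps)$
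exposed. This event implies that
\begin{itemize}
\item[(a)] the four arms from $b_x$, up to their exit from $\ball(x,\rho)$, leave
$\ball(x,\eps)$ exposed;
\item[(b)] the four arms from $b_y$, up to their exit from $\ball(y,\rho)$, leave
$\ball(y,\eps)$ exposed;
\item[(c)] the four outer arms, from these exit times up to their exit from
$\ball(x,\frac12)$, leave $\ball(x,8\rho)$ exposed.
\end{itemize}
We omit (c) if $16\rho\ge1$, since then $p(16\rho)=1$. The events (a) and (b) are
independent, and by Lemma~\ref{harnack} each has probability at most $81\,p(\eps/\rho)$. The
paths in (c) start within distance $4\rho$ of $x$. By the strong Markov property and
Lemma~\ref{harnack}, the probability of (c) given (a) and (b) is at most $81\,p(16\rho)$.
This proves (ii) in the first case.

If $|x-y|<3\eps$, then $\rho=\eps$ and $p(\eps/\rho)=1$, and we discard the inner arms.
Integrating $g_u(z,z')$ over $s$ and $s'$ gives at most $2G(z,z')$, whose average over
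$b_x\times b_y$ is at most $C\log(1/\eps)$. The same holds for $Y$. The four outer arms start
within distance $4\rho$ of $x$, so they contribute the factor $81\,p(16\rho)$ as before.
\end{proof}

\subsection{Proof of Proposition~\ref{two}}

For a compact set $F$ let $\capa F$ be the supremum of $1/I_d(\nu)$ over all probability
measures $\nu$ on $F$, with $\capa\emptyset=0$. By weak compactness and lower semicontinuity
of the energy, $\capa$ is continuous along decreasing sequences of compact sets.

Let $F_\eps$ be the compact set of points of $S$ which are at distance at most $\eps$ from
each of $X[0,\theta]$, $Y[0,\theta]$ and $U(K)$. It carries the measure
$\mu_\eps(dx)=\one_S(x)f_\eps(x)\,dx/p(\eps)$. Let $\eps\le\frac16$ be a record scale.
By~\eqref{record} we have $p(\eps/\rho)\le2\rho^{-\xi-\eta}p(\eps)$, and
by~\eqref{exponent} we have $\log^2(1/\rho)\,p(16\rho)\le C\rho^{\xi-\eta}$. Hence
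Lemma~\ref{main} gives
$$\M[\mu_\eps(S)]\ge c\qquad\mbox{and}\qquad
\M[I_d(\mu_\eps)]\le C\int_S\int_S|x-y|^{-d-\xi-3\eta}\,dx\,dy\le C.$$
As $\mu_\eps(S)^2\le I_d(\mu_\eps)\capa F_\eps$, the Cauchy--Schwarz inequality yields
$$\M[\capa F_\eps]\ge\frac{\M[\mu_\eps(S)]^2}{\M[I_d(\mu_\eps)]}\ge c.$$
Now $\capa F_\eps\le\capa S<\infty$, and $F_\eps$ is empty unless both $X[0,\theta]$ and
$Y[0,\theta]$ meet $\ball(0,1)$. This event has finite measure, since for each path the
measure is at most $\pi\,\E(1+\max_{u\le\theta}|W_u|)^2$. Let $\eps\downarrow0$ through record
scales, as Lemma~\ref{records} permits. By dominated convergence, $F=\bigcap_\eps F_\eps$
satisfies $\M[\capa F]>0$. The points of $F$ lie in $X[0,\theta]\cap Y[0,\theta]$ and in the
closure of $U(K)$, and hence in $\partial U(X[0,\theta]\cup Y[0,\theta])$. Brownian scaling,
which only multiplies $\M$ by a constant, replaces $\theta$ by $1$. \qed

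\subsection{From two paths to one}

We use two classical facts of plane topology, see~\cite[Chapter~VI]{Wh42}. First, if $L$ is
the trace of a continuous curve $[0,1]\to\C$, then every point of $\partial U(L)$ can be
joined to infinity by a simple arc which, apart from its ends, lies in $U(L)$. Second, the
complement of a simple arc in the Riemann sphere is connected. Let
$H=\{z\colon\Re z\le0\}$.

\begin{lemma}\label{one}
Let $0<d<2-\xi$. For some $\kappa\in\N$ the following event $E_\kappa$ has positive
probability: $W[0,4]\subset\ball(0,\kappa)$, $\Re W_5>\kappa$, and
$$\dim\Big(W[1,2]\cap W[3,4]\cap\partial U\big(W[0,5]\cup H\big)\Big)\ge d.$$
\end{lemma}

\begin{proof}
Put $X_u=W_{1+u}$ and $Y_u=W_{3+u}$ for $0\le u\le1$, and $L=W[1,2]\cup W[3,4]$. The law of
$(X,Y)$ has the strictly positive density $g_1(0,X_0)\,g_1(X_1,Y_0)$ with respect to the
measure in Proposition~\ref{two}. That measure, and the event in the proposition, are
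invariant under translations of the plane. Hence, with positive probability,
$L\cap H=\emptyset$ and the set $F=W[1,2]\cap W[3,4]\cap\partial U(L)$ carries a probability
measure $\nu$ of finite $d$-energy. Condition on such a pair $(X,Y)$. The pieces of $W$ over
$[0,1]$, $[2,3]$ and $[4,5]$ are then two Brownian bridges and a Brownian motion, and they
are independent.

Fix $x\in F\setminus\{W_1,W_2,W_3,W_4\}$. As $X$ and $Y$ intersect, $L$ is the trace of a
curve, so there is a simple arc $\Gamma$ from $x$ to infinity with $\Gamma\cap L=\{x\}$. We
may assume that $\Gamma$ avoids $H$. Indeed, take a closed rectangle in $\C\setminus H$ with
$L$ in its interior, follow the arc until it first meets the boundary of the rectangle, go
along this boundary to the right-hand side, and continue horizontally to the right.

The open set $\C\setminus\Gamma$ is connected. It contains $0,W_1,\ldots,W_4$ and points of
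arbitrarily large real part. Brownian bridges and Brownian motion stay uniformly close to
any prescribed curve with the appropriate ends with positive probability. So, with positive
conditional probability, the three remaining pieces avoid $\Gamma$ and
$\Re W_5>1+\max_{u\le4}|W_u|$. In that case the event
$$A_x=\Big\{x\in\partial U\big(W[0,5]\cup H\big),\ \ \Re W_5>1+\max_{u\le4}|W_u|\Big\}$$
occurs. As $\nu$ has no atoms, $A_x$ has positive conditional probability for $\nu$-almost
every $x$. By Fubini's theorem, $\nu\{x\colon A_x\mbox{ occurs}\}>0$ with positive conditional
probability. A set of positive $\nu$-measure has dimension at least $d$, so then $E_\kappa$
holds with $\kappa=1+\lfloor\max_{u\le4}|W_u|\rfloor$. Thus
$\prob(\bigcup_\kappa E_\kappa)>0$.
\end{proof}

\subsection{The zero-one law}

Fix $0<d<2-\xi$, take $\kappa$ from Lemma~\ref{one}, and let
$A=\{\dim(D\cap\partial U)\ge d\}$. For $0<r<1$ let $\tau_r$ be the exit time of $W$ from
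$\ball(0,r)$, and let $\mathcal F_r$ be the $\sigma$-algebra generated by the path up to
time $\tau_r$. Put
$$\lambda=\frac{1-r}{\kappa},\qquad
\phi(z)=\frac{r}{W_{\tau_r}}\cdot\frac{z-W_{\tau_r}}{\lambda},\qquad
\widetilde W_u=\phi\big(W_{\tau_r+\lambda^2u}\big).$$
Then $\widetilde W$ is a standard Brownian motion independent of $\mathcal F_r$. The
similarity $\phi$ maps $W[0,\tau_r]$ into $H$. It maps the unit disc to a disc which
contains $\ball(0,\kappa)$ and lies in $\{\Re z<\kappa\}$.

Suppose that $\widetilde W$ satisfies $E_\kappa$. Then
$\tau_r+4\lambda^2<\tau<\tau_r+5\lambda^2$. The first inequality shows that
$\widetilde W[1,2]\cap\widetilde W[3,4]\subset\phi(D)$. The second shows that
$\phi(W[0,\tau])\subset\widetilde W[0,5]\cup H$, and hence
$U(\widetilde W[0,5]\cup H)\subset\phi(U)$. So the set of dimension at least $d$ in the
definition of $E_\kappa$ lies in $\phi(D\cap\partial U)$, and $A$ occurs. We have shown that
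$$\prob(A\mid\mathcal F_r)\ge\prob(E_\kappa)>0\qquad\mbox{for all }0<r<1.$$
As $r\uparrow1$ we have $\tau_r\uparrow\tau$, so $A$ belongs to the $\sigma$-algebra
generated by all the $\mathcal F_r$. By L\'evy's zero-one law the left-hand side tends to
$\one_A$ almost surely along $r=1-1/n$. Therefore $\prob(A)=1$. Letting $d\uparrow2-\xi$ and
recalling the upper bound completes the proof of Theorem~\ref{double}. \qed

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{99}

\bibitem{BW96} K.~Burdzy and W.~Werner.
No triple point of planar Brownian motion is accessible.
\emph{Ann. Probab.} {\bf 24} (1996), 125--147.

\bibitem{Ed65} A.~Edrei.
Sums of deficiencies of meromorphic functions.
\emph{J. Analyse Math.} {\bf 14} (1965), 79--107.

\bibitem{FPY93} P.~Fitzsimmons, J.~Pitman and M.~Yor.
Markovian bridges: construction, Palm interpretation, and splicing.
In \emph{Seminar on Stochastic Processes 1992}, Birkh\"auser (1993), 101--134.

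\bibitem{GLQ22} Y.~Gao, X.~Li and W.~Qian.
Multiple points on the boundaries of Brownian loop-soup clusters.
arXiv:2205.11468 (2022).

\bibitem{KM10} R.~Kiefer and P.~M\"orters.
The Hausdorff dimension of the double points on the Brownian frontier.
\emph{J. Theoret. Probab.} {\bf 23} (2010), 605--623. arXiv:0808.0425.

\bibitem{La96} G.~F.~Lawler.
The dimension of the frontier of planar Brownian motion.
\emph{Electron. Comm. Probab.} {\bf 1} (1996), 29--47.

\bibitem{LSW01} G.~F.~Lawler, O.~Schramm and W.~Werner.
Values of Brownian intersection exponents II: Plane exponents.
\emph{Acta Math.} {\bf 187} (2001), 275--308.

\bibitem{LSW02a} G.~F.~Lawler, O.~Schramm and W.~Werner.
Analyticity of intersection exponents for planar Brownian motion.
\emph{Acta Math.} {\bf 189} (2002), 179--201.

\bibitem{LSW02b} G.~F.~Lawler, O.~Schramm and W.~Werner.
Sharp estimates for Brownian non-intersection probabilities.
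In \emph{In and Out of Equilibrium}, Progr. Probab. {\bf 51}, Birkh\"auser (2002), 113--131.

\bibitem{LG87} J.-F.~Le Gall.
Le comportement du mouvement brownien entre les deux instants o\`u il passe par un point double.
\emph{J. Funct. Anal.} {\bf 71} (1987), 246--262.

\bibitem{Le65} P.~L\'evy.
\emph{Processus stochastiques et mouvement brownien}. Second edition, Gauthier-Villars (1965).

\bibitem{Ma82} B.~B.~Mandelbrot.
\emph{The Fractal Geometry of Nature}. Freeman (1982).

\bibitem{MP10} P.~M\"orters and Y.~Peres.
\emph{Brownian Motion}. Cambridge University Press (2010).

\bibitem{Wh42} G.~T.~Whyburn.
\emph{Analytic Topology}. Amer. Math. Soc. Colloq. Publ. {\bf 28} (1942).

\end{thebibliography}

\end{document}
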